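\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fr}{\mathrm F}
\newcommand{\Mx}{\mathrm M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Defectless fields in all characteristics]{A characterization of defectless fields in all characteristics, with sharp degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12J10, 12J20, 12L12}

\begin{abstract}
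Kuhlmann proved that a valued field of positive characteristic is henselian and defectless if and only if it is separable-algebraically maximal and inseparably defectless. We extend this theorem to all valued fields of residue characteristic $p>0$, replacing the second condition by an approximation property of $p$-th powers in $\cO/p\cO$. We deduce the extension from a version with explicit degree bounds, which is new in characteristic $p$ as well, and we show that both bounds in it are sharp in infinitely many degrees. For this we construct complete algebraically maximal fields of rank one, of characteristic $0$ and of characteristic $p$, which have Galois defect extensions. This answers a question posed by Kuhlmann in 2026.
\end{abstract}

\maketitle

\section{Introduction}

For a valued field $(K,v)$ we write $\cO=\cO_K$, $vK$ and $Kv$ for the valuation ring, the value group and the residue field. The \emph{defect} of a finite extension $L/K$ of a henselian field is
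\[
d(L/K)=\frac{[L:K]}{(vL:vK)\,[Lv:Kv]}.
\]
It is $1$ in residue characteristic $0$, and a power of $p$ in residue characteristic $p$. The extension is \emph{defectless} if $d(L/K)=1$. A valued field is \emph{defectless} if all finite extensions of its henselization are, and \emph{inseparably defectless} if this holds for the purely inseparable ones. It is \emph{(separable-)algebraically maximal} if it has no proper immediate (separable) algebraic extension. Such fields are henselian.

\subsection*{Previous results}
Building on work of Delon \cite{D}, Kuhlmann proved the following \cite[Theorem 1.2]{K1}.

\begin{quote}
\emph{A valued field of positive characteristic is henselian and defectless if and only if it is separable-algebraically maximal and inseparably defectless.}
\end{quote}

In mixed characteristic the second condition is vacuous and the statement is false. Kuhlmann and Rzepka extended the classification of defect extensions in \cite{K1} to mixed characteristic, but noted that a full analogue of the theorem was not known \cite[Introduction]{KR}. Algebraic maximality is known to imply defectlessness in special classes. These include finitely ramified fields and the classes underlying the theories of tame and roughly tame fields \cite{K3,RS}. The implication for roughly deeply ramified fields is announced in \cite{KR}.

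In the other direction, Delon found a discretely valued algebraically maximal field with a purely inseparable defect extension. Kuhlmann \cite{K4} recently constructed algebraically maximal fields of rank two with separable defect extensions of degree $p^2$. He posed as an open problem whether an algebraically maximal field of rank one can have a separable defect extension.

\subsection*{New results}
Let $K$ have residue characteristic $p>0$. There is no restriction on its characteristic, value group or residue field. For $n\ge1$ and a non-unit $\pi\in\cO$ with $p\in\pi\cO$, consider two conditions.
\begin{itemize}
\item[$\Mx_n$:] $K$ has no proper immediate separable extension of degree at most $p^n$.
\item[$\Fr_n(\pi)$:] For all $b,b_1,\dots,b_n\in\cO$, the following set has a maximum (possibly $\infty$):
\[
\Bigl\{\min\Bigl(v\pi,\ v\bigl(b-\textstyle\sum_{i=1}^n b_ix_i^p\bigr)\Bigr)\ :\ x_1,\dots,x_n\in\cO\Bigr\}.
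\]
\end{itemize}
Both are first-order conditions, and $\Fr_n(\pi)$ is a first-order statement about divisibility in the ring $\cO/\pi\cO$. Call $\pi$ a \emph{modulus} if in addition $\pi^s\in p\cO$ for some $s\geq1$. Thus $\pi=p$ is always a modulus, and in characteristic $p$ the only modulus is $p=0$.

\begin{mainthm}\label{A}
Let $K$ be a valued field of residue characteristic $p>0$, and let $\pi$ be a modulus. Then $K$ is henselian and defectless if and only if it is separable-algebraically maximal and satisfies $\Fr_n(\pi)$ for all $n$.
\end{mainthm}

Inseparably defectless fields of characteristic $p$ satisfy all $\Fr_n(0)$ by Lemma~\ref{necessary}. So Theorem~\ref{A} contains Kuhlmann's theorem, and what is new in it is the mixed characteristic case. There the conditions $\Fr_n(p)$ hold trivially for finitely ramified fields, and by Lemma~\ref{necessary} whenever Frobenius is surjective on $\cO/p\cO$. This covers the special classes above.

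Theorem~\ref{A} follows from a finite version, which is new in every characteristic.

\begin{mainthm}\label{B}
Let $K$ be henselian of residue characteristic $p>0$, let $\pi$ be a modulus, and let $n\ge1$. If $K$ satisfies $\Mx_n$ and $\Fr_n(\pi)$, then every extension of $K$ of degree less than $p(n+1)$ is defectless.

Conversely, if every extension of degree at most $p^{n+1}$ is defectless, then $\Mx_n$ and $\Fr_n(\pi)$ hold.
\end{mainthm}

The bound $p(n+1)$ is optimal for all $n=p^m-1$, by the next theorem. Its case $m=1$ solves the problem of \cite{K4}.

\begin{mainthm}\label{C}
Let $p$ be a prime and $m\ge1$. In each of the characteristics $0$ and $p$ there is a complete valued field $K$, with value group $\Q$ and residue field $\overline{\F}_p(x_1,\dots,x_m)$, such that:
\begin{enumerate}
\item $K$ is algebraically maximal;
\item $K$ satisfies $\Fr_{p^m-1}(p)$ but not $\Fr_{p^m}(p)$;
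\item every extension of $K$ of degree less than $p^{m+1}$ is defectless;
\item $K$ has a Galois extension with group $(\mathbb Z/p)^{m+1}$ and defect $p$.
\end{enumerate}
\end{mainthm}

The exponential bound $p^n$ in $\Mx_n$ is also optimal, for all $n$ if $p$ is odd and for even $n$ if $p=2$ (Proposition~\ref{sharp}). Section~\ref{proofs} contains further consequences. In particular, no finite extension of a separable-algebraically maximal field has a Galois extension with independent defect. In \cite[Proposition 4.14]{K1} this was proved for \emph{defectless} finite extensions in characteristic $p$.

\subsection*{Method}
We do not use Kuhlmann's theorem or the classification of Artin--Schreier extensions. We pass to an ultrapower and cut the valuation at the finitely many coarsenings where the ramification group of a given extension jumps. Condition $\Mx_n$ forces each jump to occur across a piece of rank one, and such a piece is maximal. On the other pieces any defect is purely inseparable, and $\Fr_n(\pi)$ excludes it. The technique of decomposing a saturated valued field comes from \cite{AK,AJ}. Its use to turn independent defect into tame behaviour of a coarsening is inspired by the work of Jahnke and Kartas on perfectoid fields \cite{JK}.

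\section{Preliminaries}

\subsection{Quoted results}
For general valuation theory see \cite{En,EP}. Let $(K,w)$ be henselian, and let $M/K$ be normal. Its \emph{ramification group} is
\[
P(M/K,w)=\{\sigma\in\Aut(M/K): w(\sigma x-x)>wx\text{ for all }x\in M^\times\}.
\]
Let $K^r$ be the fixed field of $P(K^{\rm sep}/K,w)$. We use the following facts.

\begin{enumerate}
\item[(R1)] The ramification group is a normal pro-$p$ subgroup in residue characteristic $p$, and is trivial in residue characteristic $0$. It does not change if $M$ is replaced by its maximal separable subextension $M_s$. Its fixed field $T$ in $M_s$ is tame, hence defectless, over $K$, and $Mw/Tw$ is purely inseparable. For an intermediate field $L$ we have $P(M/L,w)=P(M/K,w)\cap\Aut(M/L)$. If $L/K$ is normal, restriction maps $P(M/K,w)$ onto $P(L/K,w)$. See \cite[\S\S20--22]{En}.
\item[(R2)] $d(LK^r/K^r)=d(L/K)$ for every finite $L/K$ \cite[Proposition 2.8]{K1}.
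\item[(R3)] $\Gal(K^{\rm sep}/K^r)$ has a closed complement in $\Gal(K^{\rm sep}/K)$ \cite{KPR}.
\item[(R4)] If $P$ is a $p$-group of permutations of $N$ points, then $|P/[P,P]|\le p^{N/p}$ \cite{KP}.
\item[(R5)] A valued field in which every pseudo-Cauchy sequence has a pseudo-limit is maximal, hence defectless \cite[\S31]{W}.
\item[(R6)] A rational function field in finitely many variables over an algebraically closed valued field, with the Gauss valuation, is defectless \cite[Theorem 1.1]{K2}.
\end{enumerate}

\subsection{Valuation bases}
Let $V$ be a finite-dimensional $F$-subspace of a valued extension field of $F$. A basis $e_1,\dots,e_d$ is a \emph{valuation basis} if $v(\sum c_ie_i)=\min v(c_ie_i)$ for all $c_i\in F$. It is then a valuation basis for every coarsening of $v$. A finite extension to which the valuation extends uniquely is defectless if and only if it has a valuation basis. The next lemma is standard.

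\begin{lemma}\label{best}
Suppose that $V$ has a valuation basis over $F$. Let $\Lambda\subseteq V$ be an $F$-subspace or a finitely generated $\cO_F$-submodule. Then $\{v(b-a):a\in\Lambda\}$ has a maximum for every $b\in V$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, and may assume $\Lambda\neq0$. Choose $\lambda\in\Lambda\setminus\{0\}$; in the module case, take a generator of least value. Write $\lambda=\sum a_ie_i$, numbering the valuation basis so that $v\lambda=v(a_1e_1)$. Let $V'$ be the span of $e_2,\dots,e_d$. For $c\in F$ and $x\in V'$, the first coordinate shows that $v(c\lambda+x)\le v(c\lambda)$. Hence
\[
v(c\lambda+x)=\min(v(c\lambda),vx).
\]
It follows that $\Lambda=F\lambda\oplus\Lambda'$, respectively $\Lambda=\cO_F\lambda\oplus\Lambda'$, where $\Lambda'$ is the projection of $\Lambda$ to $V'$. So we can optimize the two components separately. Induction applies to $V'$. In the line $F\lambda$, the component of $b$ either belongs to $\Lambda\cap F\lambda$ or has the same distance from all its elements.
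\end{proof}

\begin{lemma}\label{necessary}
Let $K$ have residue characteristic $p$, and let $\pi$ be a non-unit dividing $p$. Then $\Fr_n(\pi)$ holds in each of the following cases:
\begin{enumerate}
\item every extension of $K$ generated by $n+1$ elements whose $p$-th powers lie in $K$ has a valuation basis;
\item Frobenius is surjective on $\cO/\pi\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $\beta,\beta_i$ be $p$-th roots of $b,b_i$. In case (2), let them be $p$-th roots modulo $\pi$ in $\cO$. In both cases they generate an extension of $K$ with a valuation basis. For $x_i\in\cO$ we have
\[
b-\sum b_ix_i^p\equiv\Bigl(\beta-\sum x_i\beta_i\Bigr)^p \pmod\pi .
\]
Apply Lemma~\ref{best} to $\beta$ and $\Lambda=\sum\cO\beta_i$.
\end{proof}

\begin{lemma}\label{insep}
Let $(F,u)$ be a valued field of characteristic $p$ satisfying $\Fr_n(0)$, and let $w$ be a coarsening of $u$. Let $(E,w)$ be an extension of $(F,w)$ of degree $d\le n$ with a valuation basis. Then every purely inseparable extension of $(E,w)$ of degree $p$ is defectless.
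\end{lemma}

\begin{proof}
We first show, by induction on the dimension, that every $F^p$-subspace of $F$ of dimension at most $n+1$ has a valuation basis for $u$, and hence for $w$. Let $W$ have a valuation basis $b_1,\dots,b_r$ with $r\le n$, and let $b\in F\setminus W$. After scaling by $p$-th powers we may assume $0\le ub_i\le ub$ for all $i$. If $u(b-\sum b_ix_i^p)\ge ub$, then $u(b_ix_i^p)\ge ub$ for all $i$, so all $x_i$ are integral. By $\Fr_n(0)$, the coset $b+W$ therefore contains an element $b'$ of maximal value. Then $b_1,\dots,b_r,b'$ is a valuation basis of $W+F^pb$.

Now let $e_1,\dots,e_d$ be a valuation basis of $(E/F,w)$, and let $b\in E\setminus E^p$. The $F^p$-space $E^p+F^pb$ has dimension $d+1\le n+1$. Let $V_j\subseteq F$ be its image under the $j$-th coordinate map. Each $V_j$ has a $w$-valuation basis over $F^p$, hence so does $V=\bigoplus V_je_j$. Since $V$ contains $b$ and $E^p$, Lemma~\ref{best} shows that $w(b-E^p)$ has a maximum. Thus $w(b^{1/p}-E)$ has a maximum. In an immediate extension every approximation can be improved, so $E(b^{1/p})/E$ is not immediate. Having degree $p$, it is defectless.
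\end{proof}

\section{Ramification groups of coarsenings}

Let $(K,v)$ be henselian of residue characteristic $p$, and let $\Gamma$ be the divisible hull of $vK$. A convex subgroup $H\subseteq\Gamma$ defines a coarsening $v_H$, with values in $\Gamma/H$, on every algebraic extension $L$ of $K$. We write $\alpha>H$ if $\alpha$ exceeds all elements of $H$.

For $H\subseteq H'$, let $L[H,H']$ be the residue field $Lv_{H'}$ with the valuation induced by $v_H$. It has values in $H'/H$ and residue field $Lv_H$. All these valuations are henselian. For a chain $H=H_0\subseteq\dots\subseteq H_r=\Gamma$ we have
\begin{equation}\label{product}
d(L/K,v_H)=\prod_{i=1}^r d\bigl(L[H_{i-1},H_i]\,/\,K[H_{i-1},H_i]\bigr)
\end{equation}
whenever $L/K$ is finite. Indeed, the ramification indices multiply and the degrees $[Lv_{H_i}:Kv_{H_i}]$ telescope.

For $H\ne\Gamma$, let $H^+$ be the intersection of all convex subgroups properly containing $H$. If $H^+\neq H$, then $H^+/H$ is archimedean. The following observation is well known; compare \cite[Theorem 1.13]{AK}.

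\begin{lemma}\label{slice}
If $K$ is $\aleph_1$-saturated and $H^+\ne H$, then $K[H,H^+]$ is defectless.
\end{lemma}

\begin{proof}
The value group is archimedean, so every pseudo-Cauchy sequence in $K[H,H^+]$ has a cofinal subsequence indexed by $\mathbb N$. Any lift $(a_i)$ of this subsequence to $K$ is pseudo-Cauchy for $v$. By saturation there is $a\in K$ with $v(a-a_i)=v(a_{i+1}-a_i)$ for all $i$. Its $v_{H^+}$-residue is a pseudo-limit of the given sequence. Apply (R5).
\end{proof}

Fix a finite extension $L/K$ with normal hull $M$. Put $G=\Aut(M/K)$ and
\[
P_H=P(M/K,v_H)=\{\sigma\in G: v(\sigma x/x-1)>H\text{ for all }x\in M^\times\}.
\]
These are normal $p$-subgroups of $G$. They decrease as $H$ increases, and $P_\Gamma=1$. The next proposition is the key step.

\begin{proposition}\label{key}
Suppose that $K$ satisfies $\Mx_n$ and that $[L:K]<p(n+1)$. If $H\neq\Gamma$ and $H^+=H$, then $P_H=P_{H'}$ for some $H'\supsetneq H$.
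\end{proposition}

\begin{proof}
Put $P=P_H$, and let $Q$ be the largest of the groups $P_{H'}$ with $H'\supsetneq H$. Suppose that $Q\ne P$. Since $P/Q$ is a nontrivial $p$-group, $Q_1=Q[P,P]$ is a proper subgroup of $P$. It is normal in $G$. The group $G$ acts faithfully on the $K$-embeddings of $L$ into $M$, and there are fewer than $p(n+1)$ of them. By (R4), the $p$-group $A=P/Q_1$ satisfies
\[
1<|A|\le p^n .
\]
Let $M_1$ be the fixed field of $Q_1$ in $M_s$, and put $w=v_H$. By (R1), the Galois extension $M_1/K$ has ramification group $A$ for $w$, and trivial ramification group for every $v_{H'}$ with $H'\supsetneq H$. Form $K^r$ with respect to $w$. Then $\Gal(M_1K^r/K^r)\cong A$.

\emph{Claim: $M_1K^r/K^r$ is immediate for $w$.}
This extension is a tower of Galois extensions of degree $p$. Suppose that a step $E_2/E_1$ is not immediate. Choose $z\in E_2$ with a new value, or a unit $z$ with a new residue. Then $1,z,\dots,z^{p-1}$ is a $w$-valuation basis. Let $\sigma$ generate $\Gal(E_2/E_1)$. As $E_1\supseteq K^r$, it lies in the ramification group for $w$, so
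\[
H<\varepsilon:=v(\sigma z/z-1)<\infty .
\]
Since $H^+=H$, there is $H'\supsetneq H$ with $\varepsilon>H'$. For $w'=v_{H'}$ we get $w'(\sigma z^i-z^i)>w'(z^i)$ for all $i$. The powers of $z$ also form a $w'$-valuation basis, so $w'(\sigma x-x)>w'x$ for all $x\in E_2^\times$. By (R1), $\sigma$ lifts to a nontrivial element of $P(M_1K^r/E_1,w')$. Its restriction to $M_1$ is a nontrivial element of $P(M_1/K,w')$. This contradiction proves the claim.

Put $\cG=\Gal(K^{\rm sep}/K)$, $\cP=\Gal(K^{\rm sep}/K^r)$ and $\mathcal Q=\Gal(K^{\rm sep}/M_1K^r)$. Then $\mathcal Q$ is normal in $\cG$ and has index $|A|$ in $\cP$. By (R3) we can write $\cG=\cP\rtimes\mathcal C$. Let $E$ be the fixed field of $\mathcal{QC}$. Then $E/K$ is separable of degree $|A|$, and $EK^r=M_1K^r$ because $\mathcal{QC}\cap\cP=\mathcal Q$. By (R2) and the claim, $d(E/K,w)=|A|=[E:K]$. Thus $wE=wK$ and $Ew=Kw$, which implies that $E/K$ is immediate for $v$. This contradicts $\Mx_n$.
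\end{proof}

\section{Proofs of Theorems A and B, and consequences}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{B}]
The converse statement follows from Lemma~\ref{necessary}(1), since an immediate defectless extension is trivial.

Assume $\Mx_n$ and $\Fr_n(\pi)$, and let $[L:K]<p(n+1)$. Replace $K$ and $L$ by their ultrapowers for a nonprincipal ultrafilter on $\mathbb N$. This preserves henselianity, the degree, the ramification index, the residue degree, the fact that $\pi$ is a modulus, and $\Fr_n(\pi)$. It also preserves $\Mx_n$: a separable extension of degree $d$ of the ultrapower is an ultraproduct of separable extensions of degree $d$, and it is immediate only if almost all of these are. So we may assume that $K$ is $\aleph_1$-saturated.

We use the notation of the previous section. For $\sigma\in P_{\{0\}}\setminus\{1\}$, let $H_\sigma$ be the union of all convex subgroups $H$ with $\sigma\in P_H$. It is the largest such subgroup, and $H_\sigma\ne\Gamma$. Proposition~\ref{key} gives $H_\sigma^+\ne H_\sigma$.

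Consider the finite chain consisting of $\{0\}$, $\Gamma$, and all $H_\sigma$ and $H_\sigma^+$. By \eqref{product}, it suffices to show that
\[
L':=L[H,H']\quad\text{is defectless over}\quad F:=K[H,H']
\]
whenever $H\subsetneq H'$ are consecutive members of the chain. If $H=H_\sigma$ for some $\sigma$, then $H'=H^+$ and Lemma~\ref{slice} applies.

Suppose that $H$ is none of the $H_\sigma$. Every $\sigma\in P_H\setminus\{1\}$ then satisfies $H_\sigma\supsetneq H$, hence $H_\sigma\supseteq H'$. Therefore $P_H=P_{H'}$. Let $T$ be the fixed field of this group in $M_s$. By (R1) for $v_H$ and by \eqref{product}, $T[H,H']/F$ is defectless. By (R1) for $v_{H'}$, the extension $M[H,H']/T[H,H']$ is purely inseparable. So the maximal separable subextension $S/F$ of $L'/F$ lies in $T[H,H']$, and is defectless. If $F$ has characteristic $0$, we are done.

Let $F$ have characteristic $p$. Then $vp>H'$, and $v\pi>H'$ because $\pi$ is a modulus. The valuation ring of $K[\{0\},H']$ is $\cO/\{a:va>H'\}$. The value of the class of $a\in\cO$ is $va$ if $va\in H'$, and $\infty$ otherwise. This is a nondecreasing function of $\min(v\pi,va)$. Hence $K[\{0\},H']$ satisfies $\Fr_n(0)$. The valued field $F$ is the same field with a coarser valuation.

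Write $L'/S$ as a tower of purely inseparable extensions $E'/E$ of degree $p$. In each step $p[E:F]\le[L:K]<p(n+1)$, so $[E:F]\le n$. If $E/F$ is defectless, then so is $E'/E$ by Lemma~\ref{insep}, and hence so is $E'/F$. By induction, $L'/F$ is defectless.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A valued field is separable-algebraically maximal if and only if it is henselian and satisfies all $\Mx_n$. Apply Theorem~\ref{B} for every $n$.
\end{proof}

Since $\Fr_n(\pi)$ is a first-order property of $\cO/\pi\cO$, we obtain a transfer principle. The two fields in it may have different characteristics.

\begin{corollary}
Let $K$ and $K'$ be separable-algebraically maximal of residue characteristic $p$, with moduli $\pi$ and $\pi'$. Suppose that the rings $\cO_K/\pi\cO_K$ and $\cO_{K'}/\pi'\cO_{K'}$ are elementarily equivalent. Then $K$ is defectless if and only if $K'$ is.\qed
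\end{corollary}

Let $E/L$ be a Galois defect extension of degree $p$, let $\sigma$ generate its Galois group, and put $\Sigma=\{v(\sigma x/x-1):x\in E\setminus L\}$. Following \cite{KR}, the extension has \emph{independent defect} if $\Sigma=\{\alpha\in vL:\alpha>\Delta\}$ for a proper convex subgroup $\Delta$ such that $vL/\Delta$ has no least positive element. In characteristic $p$ this agrees with the definition in \cite{K1}.

\begin{corollary}
Let $K$ be separable-algebraically maximal of residue characteristic $p$. Then no finite extension $L$ of $K$ has a Galois extension of degree $p$ with independent defect.
\end{corollary}

\begin{proof}
Suppose that $E/L$ is such an extension. Then $\Sigma$ is a nonempty set of positive elements, and for each $\alpha\in\Sigma$ there is $\beta\in\Sigma$ with $2\beta\le\alpha$. These properties, and all $\Mx_n$ for $K$, survive passage to ultrapowers. So we may assume that the structure formed by $K\subseteq L\subseteq E$, $v$ and $\sigma$ is $\aleph_1$-saturated and has these properties.

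Let $H$ be the largest convex subgroup lying below all elements of $\Sigma$. If $H^+\neq H$, choose $\alpha\in\Sigma\cap H^+$. By saturation there is $\beta\in\Sigma$ with $2^j\beta\le\alpha$ for all $j$. Since $H^+/H$ is archimedean, $\beta\in H$, which is absurd. So $H^+=H$.

Apply Proposition~\ref{key} to $E/K$, with $n$ large. It gives $H'\supsetneq H$ with $P_H=P_{H'}$. By (R1), $\sigma\in P(E/L,v_H)=P(E/L,v_{H'})$. This contradicts the choice of $H$.
\end{proof}

Finally, Theorem~\ref{A}, Theorem~\ref{C} and compactness show that defectlessness is not finitely axiomatizable relative to algebraic maximality, either in characteristic $p$ or in mixed characteristic $(0,p)$.

\section{Examples of rank one: proof of Theorem C}

As in Delon's example (see \cite[\S3]{K4}), we adjoin an element $y$ that looks like $\sum y_I^px^I$, without adjoining the $y_I$. Here, however, $y$ is a pseudo-limit at bounded distance, so the obstruction survives completion. We obtain algebraic maximality by choosing the approximations to $y$ with Hilbert's irreducibility theorem.

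Put $q=p^m$ and $k=\overline{\F}_p(x_1,\dots,x_m)$. The $q$ monomials $x^I$, for $I\in\{0,\dots,p-1\}^m$, form a basis of $k$ over $k^p$.

\subsection{A specialization lemma}

\begin{lemma}\label{hilbert}
Suppose we are given finitely many of each of the following:
\begin{enumerate}
\item[(a)] families of at most $q$ elements of $k(T)$, each linearly independent over $k(T)^p$;
\item[(b)] monic irreducible separable polynomials in $k(T)[Z]$;
\item[(c)] nonzero polynomials in $k[T]$.
\end{enumerate}
Then there is $c\in k$ such that the substitution $T\mapsto c$ is defined on all these data, the families in \textup{(a)} become linearly independent over $k^p$, the polynomials in \textup{(b)} remain irreducible, and those in \textup{(c)} do not vanish.
\end{lemma}

\begin{proof}
Take $q$ indeterminates $U=(U_I)$, and put $\Omega=k(U)$ and $\Lambda=k^p(U)$. The $x^I$ form a basis of $\Omega$ over $\Lambda$. Embed $k(T)$ in $\Omega$ by $T=\sum U_Ix^I$. Then $\Omega=k(T)(U_I:I\neq0)$ is purely transcendental over $k(T)$.

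We claim that each family in (a) is linearly independent over $\Lambda$. Otherwise take a minimal dependent subfamily $f_1,\dots,f_r$ and a relation $\sum\lambda_jf_j=0$, with $\lambda_j\in\Lambda$ and $\lambda_1=1$. The $\Lambda$-span $W$ of this subfamily has dimension $r-1<q$. Applying $\partial_I=\partial/\partial U_I$ gives
\[
\sum_j(\partial_I\lambda_j)f_j+x^Ig=0,\qquad\text{where } g=\sum_j\lambda_j\frac{df_j}{dT}.
\]
Thus $x^Ig\in W$ for all $I$, that is, $g\Omega\subseteq W$. This forces $g=0$. Since $\partial_I\lambda_1=0$, minimality now gives $\partial_I\lambda_j=0$ for all $I$ and $j$. So $\lambda_j\in k^p(U^p)=\Omega^p$. But $\Omega/k(T)$ is separable, so $k(T)$ and $\Omega^p$ are linearly disjoint over $k(T)^p$. This contradiction proves the claim.

For a family $(f_j)$ in (a), write $f_j=\sum_I\varphi_{jI}(U)x^I$ with $\varphi_{jI}\in k^p(U)$. By the claim, some maximal minor of $(\varphi_{jI})$ is nonzero. Put $U_I=S_I^p$, with new indeterminates $S=(S_I)$. For $s$ in a suitable nonempty Zariski open subset of $k^q$, none of the relevant minors, denominators or polynomials in (c) vanishes at $S=s$. Then $c=\sum s_I^px^I$ meets the requirements for (a) and (c), because $\varphi_{jI}(s^p)\in k^p$.

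The polynomials in (b) remain irreducible over $\Omega$. Being separable, they also remain irreducible over its purely inseparable extension $k(S)$. The field $k$ is Hilbertian \cite[Theorem 13.4.2]{FJ}. So $s$ can be chosen in our open set such that their specializations are all irreducible.
\end{proof}

\subsection{The valuation}
Let $C$ be either $\overline{\Q}$ with a $p$-adic valuation and $t=p$, or $\overline{\F_p(t)}$ with a $t$-adic valuation. Normalize by $vt=1$, so that $vC=\Q$ and $vp\ge1$. Give $K_0=C(x_1,\dots,x_m)$ the Gauss valuation. Its residue field is $k$; we also write $x_j$ for the residue of $x_j$. Let $R=K_0(y)$, with $y$ transcendental. This field is countable.

For $i\ge1$, put $\gamma_i=i/(i+1)$ and choose $\tau_i\in C$ with $v(\tau_i^p)=\gamma_i$. At stage $i$ we shall choose an element $\bar c_i\in k$, and a lift of it of the form
\[
c_i=\sum_I s_{i,I}^p\,x^I,\qquad s_{i,I}\in\cO_{K_0}.
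\]
The earlier stages determine
\[
a_i=\sum_{j<i}\tau_j^pc_j,\qquad T_i=(y-a_i)/\tau_i^p .
\]
Let $w_i$ be the Gauss valuation on $R=K_0(T_i)$. It has value group $\Q$ and residue field $k(T)$, where $T$ is the residue of $T_i$. By (R6), $(R,w_i)$ is defectless. Whatever the later choices are,
\begin{equation}\label{nested}
w_j(T_i-c_i)\ge\gamma_{i+1}-\gamma_i>0\qquad\text{for } j>i.
\end{equation}

Write $f\in R^\times$ as $\lambda g(T_i)/h(T_i)$, where $\lambda\in C^\times$ and $g,h$ are polynomials over $\cO_{K_0}$ with nonzero reductions $\bar g,\bar h$. To \emph{freeze} $f$ at stage $i$ is to require $\bar g(\bar c_i)\bar h(\bar c_i)\neq0$. This is a requirement of type (c) in Lemma~\ref{hilbert}. It has the following effect on every extension $u$ of the valuation of $K_0$ to $R$ with $u(T_i-c_i)>0$:
\begin{equation}\label{frozen}
\parbox{0.82\textwidth}{$uf=w_if$; and if this value is $0$, the $u$-residue of $f$ is obtained from its $w_i$-residue by substituting $T=\bar c_i$.}
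\end{equation}

We shall freeze every $f\in R^\times$ at some stage. By \eqref{nested} and \eqref{frozen}, the sequence $(w_jf)_j$ is then eventually constant. Its eventual value defines a valuation $v$ on $R$ with $v(T_i-c_i)>0$ for all $i$. So \eqref{frozen} applies to $v$, and $(R,v)$ has value group $\Q$ and residue field $k$. Let $K$ be its completion.

Besides freezing the elements of $R^\times$, we perform two further countable families of tasks, described below. Each task can be performed at any stage, by imposing finitely many requirements of the kinds in Lemma~\ref{hilbert}. We enumerate all tasks and perform the $i$-th one at stage $i$. In describing a task we write $w=w_i$ and $\bar c=\bar c_i$.

\subsection{Tasks excluding immediate extensions}\label{task1}
There is one task for each finite separable extension $A/R$, up to isomorphism. Its goal is:
\begin{quote}
every $R$-embedding of the field $A$ into an immediate extension of $K$ has its image in $K$.
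\end{quote}

Let $E_1,\dots,E_r$ be the residue fields of the extensions of $w$ to $A$. Since $(R,w)$ is defectless with divisible value group, the local degrees of these extensions are the numbers $[E_j:k(T)]$. Choose $z_j\in E_j$ as follows. For the indices with $E_j=k(T)$, take pairwise distinct elements of $\overline{\F}_p$. For the other indices, take $z_j\notin k(T)$ such that either $z_j$ is separable over $k(T)$ or $z_j^p\in k(T)$, and let $h_j$ be its minimal polynomial.

By the approximation theorem there is $z\in A$ with residue $z_j$ at the $j$-th extension of $w$, for all $j$. We may assume $A=R(z)$. Indeed, if $A=R(a)$, then $z+\epsilon a$ generates $A$ for all but finitely many $\epsilon\in C$, and it has the same residues as $z$ if $v\epsilon$ is large.

The minimal polynomial $\chi$ of $z$ over $R$ has $w$-integral coefficients. Factoring it over the henselization of $(R,w)$ shows that its reduction is
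\[
\prod_{E_j=k(T)}(Z-z_j)\ \prod_{E_j\neq k(T)}h_j(Z)^{m_j}
\]
for some integers $m_j\geq1$. Freeze the nonzero coefficients of $\chi$. Require that the separable $h_j$ remain irreducible at $T=\bar c$. For $h_j=Z^p-f$, where $f\notin k(T)^p$, require that $1,f(\bar c)$ be independent over $k^p$. Then no specialized $h_j$ has a root in $k$. So every root in $k$ of the $v$-reduction of $\chi$ is simple.

Let $z'$ be a root of $\chi$ in an immediate extension of $K$. It is integral and its residue lies in $k$, so this residue is a simple root of the reduction of $\chi$. By Hensel's lemma, $\chi$ has a root in $K$ with the same residue, and that root must be $z'$. This achieves the goal.

By Krasner's lemma, every finite separable extension of $K$ is generated by a finite separable extension of $R$. Hence \emph{$K$ is separable-algebraically maximal}.

\subsection{Tasks ensuring $\Fr_{q-1}(p)$}\label{task2}
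Put $n=q-1$. There is one task for each tuple $b,b_1,\dots,b_n\in R$ and each $\pi\in C^\times$ with $0<\gamma:=v\pi\le vp$. Its goal is:
\begin{quote}
if the tuple is $v$-integral, then the maximum required by $\Fr_n(\pi)$ exists in $K$ for this tuple.
\end{quote}

Freeze the nonzero entries of the tuple. If one of them is not $w$-integral, there is nothing more to do. So suppose that they are all $w$-integral. The henselization of $(R,w)$ satisfies $\Fr_n(\pi)$ by Lemma~\ref{necessary}. So does $(R,w)$, because it is dense in its henselization and $\gamma<\infty$.

Starting from $(u_0,u_1,\dots,u_n)=(b,b_1,\dots,b_n)$, we use two kinds of moves. We may permute $u_1,\dots,u_n$. We may also replace $u_j$ by $u_j-a^pu_l$, where $l\ge1$, $l\ne j$, and the multiplier $a$ is integral. The $p$-th powers form a subring of the valuation ring modulo $\pi$. So these moves do not change the set of classes modulo $\pi$ of the elements $u_0-\sum_{l\ge1} \xi_l^pu_l$ with integral $\xi_l$.

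Begin with $r=0$ and repeat the following step. For $j=0$ and for each $j>r$, replace $u_j$ by an element $u_j-\sum_{l=1}^r \xi_l^pu_l$, with $w$-integral $\xi_l\in R$, for which $\min(\gamma,w(\cdot))$ is maximal. If now $wu_j\ge\gamma$ for all $j>r$, stop. Otherwise move an element of least value among these to position $r+1$, and increase $r$ by one. At the end we have
\[
wu_1\le\dots\le wu_r<\gamma\le wu_j\qquad(j>r).
\]
Moreover, for $1\le j\le r$ the value of $u_j$ cannot be increased by moves using $u_1,\dots,u_{j-1}$. If $wu_0<\gamma$, the value of $u_0$ cannot be increased by moves using $u_1,\dots,u_r$.

Whenever $wu_j<\gamma$, write $u_j=\lambda_j^pe_j$ with $\lambda_j\in C$ and $we_j=0$. Each of the following families of residues is linearly independent over $k(T)^p$:
\begin{enumerate}
\item[(i)] $\bar e_1,\dots,\bar e_r$;
\item[(ii)] if $wu_0<\gamma$: $\bar e_0$ together with those $\bar e_l$, $1\le l\le r$, for which $wu_l\le wu_0$.
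\end{enumerate}
Indeed, a dependence would give a relation $\bar e_j=\sum\bar \xi_l^{\,p}\bar e_l$ with all $wu_l\le wu_j$, where either $j=0$ or all $l<j$. Then $u_j-\sum(\xi_l\lambda_j/\lambda_l)^pu_l$ would have larger value than $u_j$, which is impossible.

Both families have at most $q$ members. Require that they become independent over $k^p$ at $T=\bar c$. Freeze all nonzero multipliers used in the moves, all nonzero $u_j$, and all $e_j$.

The moves are then valid over $\cO_K$, and $vu_j=wu_j$ for all $j$. So it suffices to show that $\min(\gamma,v(u_0-\sum_{l=1}^r \xi_l^pu_l))$, for $\xi_l\in\cO_K$, is maximal when all $\xi_l=0$. This is clear if $vu_0\ge\gamma$. Otherwise suppose that $v(u_0-\sum \xi_l^pu_l)>vu_0$. By the specialized family (i),
\[
\min_l v(\xi_l^pu_l)=v\Bigl(\sum \xi_l^pu_l\Bigr)=vu_0 .
\]
A term can attain this minimum only if $vu_l\le vu_0$. Dividing by $\lambda_0^p$ and taking residues contradicts the independence of the specialized family (ii). This achieves the goal.

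Since $R$ is dense in $K$, it follows that $K$ satisfies $\Fr_n(\pi)$ for all the $\pi$ considered. In characteristic $0$ these include $\pi=p$. In characteristic $p$, consider the set of values $v(b-\sum b_j\xi_j^p)$, $\xi_j\in\cO_K$, for given $b,b_j\in\cO_K$. If it is bounded above in $\Q$, it has a maximum by $\Fr_n(\pi)$ with $v\pi$ large. Otherwise $b$ lies in the closure of $\sum\cO_K^pb_j$. This is a finite free module over the valuation ring of the complete rank one field $K^p$, so it is closed in $K$, and the value $\infty$ is attained. In both characteristics, therefore, \emph{$K$ satisfies $\Fr_{q-1}(p)$}.

\subsection{End of the proof}
By \S\ref{task1}, \S\ref{task2} and Theorem~\ref{B}, every extension of $K$ of degree less than $pq$ is defectless. This is (3). In particular $K$ has no immediate purely inseparable extension of degree $p$. Since $K$ is separable-algebraically maximal, (1) follows.

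Consider the set
\[
D=\Bigl\{v\Bigl(y-\sum_If_I^px^I\Bigr):f_I\in\cO_K\Bigr\}.
\]
Put $h_{i,I}=\sum_{j<i}\tau_js_{j,I}$. Then $a_i\equiv\sum_I h_{i,I}^px^I\pmod p$ and $v(y-a_i)\ge\gamma_i$. So for every $i$, the set $D$ contains an element $\ge\gamma_i$.

Conversely, we show that every element of $D$ is at most some $\gamma_i$. Since all $\gamma_i<1$, we may change the $f_I$ modulo $t$ and assume $f_I\in R$. Choose $i$ so large that $w_i$ agrees with $v$ on all $f_I$ and on $g=y-\sum f_I^px^I$. In the valuation ring of $w_i$ we have
\[
g\equiv\tau_i^pT_i+\sum_I(h_{i,I}-f_I)^px^I\pmod p .
\]
The element $T$ and the monomials $x^I$ are linearly independent over $k(T)^p$. So the $w_i$-value of the right side is the minimum of the values of its terms, and $vg=w_ig\le\gamma_i$.

Thus all elements of $D$ are less than $1$, and $D$ has no maximum. So $\Fr_q(p)$ fails, which completes (2).

Let $\Phi(Z)=Z^p$ in characteristic $0$, and $\Phi(Z)=Z^p-t^{p-1}Z$ in characteristic $p$. For $a\in K$, a root of $\Phi(Z)-a$ generates a Galois extension of degree $1$ or $p$; in characteristic $0$ this is because $C$ contains the $p$-th roots of unity. Choose $\theta_j$ and $\eta$ with $\Phi(\theta_j)=x_j$ and $\Phi(\eta)=y$. These elements are integral, and $\theta_j^p\equiv x_j$ and $\eta^p\equiv y$ modulo $t$.

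The residue field of $E=K(\theta_1,\dots,\theta_m)$ contains $k^{1/p}$. So $E/K$ is defectless of degree $q$. For $f_I\in\cO_K$ we have
\[
\Bigl(\eta-\sum f_I\theta^I\Bigr)^p\equiv y-\sum f_I^px^I\pmod t .
\]
Hence the values $v(\eta-\sum f_I\theta^I)$ form the set $\frac1pD$, which has no maximum. By Lemma~\ref{best}, $E(\eta)/K$ has no valuation basis, so it has nontrivial defect. Therefore $E(\eta)/E$ has degree $p$ and defect $p$. The extension $E(\eta)/K$ has degree $p^{m+1}$ and defect $p$, and it is a compositum of cyclic extensions of degree $p$. This proves (4), and Theorem~\ref{C}.\qed

\section{The exponential bound is sharp}

Perfect fields of characteristic $p$ satisfy all $\Fr_n(0)$, by Lemma~\ref{necessary}. So the next result shows that in Theorem~\ref{B}, the bound $p^n$ in $\Mx_n$ cannot be lowered.

\begin{proposition}\label{sharp}
Let $n\ge1$, with $n$ even if $p=2$. There is a perfect henselian field $K$ of characteristic $p$ and rank one which has a defect extension of degree $pn$, but no proper immediate extension of degree less than $p^n$.
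\end{proposition}

\begin{proof}
Put $(r,d)=(p,n)$ if $p$ is odd, and $(r,d)=(4,n/2)$ if $p=2$. Then $V=\F_r^d$ has order $p^n$, and $rd=pn$. Let $B$ be the group of invertible monomial $d\times d$ matrices over $\F_r$. Since $r>2$, a nonzero $B$-stable subgroup of $V$ contains a nonzero vector on a coordinate axis, and so equals $V$. Thus $V$ is a faithful irreducible $\F_p[B]$-module. A normal $p$-subgroup of $B$ has a nonzero $B$-stable fixed space, so it is trivial. The affine group $G=V\rtimes B$ acts transitively on the $pn$ hyperplanes obtained by fixing one coordinate, and $V$ acts nontrivially on them.

Let $G$ act on $M_0=\F_r(X_1,\dots,X_d)$ by affine substitutions. It preserves the valuation $-\deg$. Passing from $M_0/M_0^G$ to perfect hulls and henselizations, we obtain a Galois extension $M_1/K_1$ of perfect henselian fields of rank one, with group $G$. Translations preserve leading forms, so they satisfy $v(\sigma x-x)>vx$ on $M_0^\times$. This inequality passes to the perfect hull and, by density, to $M_1$. So the ramification group of $M_1/K_1$ is a normal $p$-subgroup containing $V$, and hence equals $V$.

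Let $\cG$ be the absolute Galois group of $K_1$, let $\cP$ be its ramification group, and let $\rho:\cG\to G$ be the restriction map. By Zorn's lemma and compactness there is a closed subgroup $\cU\subseteq\cG$ which is minimal subject to
\[
\rho(\cU)=G,\qquad\rho(\cU\cap\cP)=V .
\]
Let $K$ be its fixed field. The absolute ramification group of $K$ is $\cU\cap\cP$.

The stabilizer of one of the hyperplanes defines an extension of $K$ of degree $pn$. It is not tame, because the stabilizer does not contain $V$. But $vK$ is $p$-divisible and $Kv$ is perfect, so every defectless extension of $K$ is tame. Hence this extension has nontrivial defect.

Let $E/K$ be a proper finite immediate extension, corresponding to $\cW\subsetneq\cU$. The extension $E\cap K^r$ of $K$ is both tame and immediate, so it is trivial. Thus $\cW(\cU\cap\cP)=\cU$ and $\rho(\cW)V=G$. The subgroup $\rho(\cW\cap\cP)$ of $V$ is normalized by $\rho(\cW)$ and by $V$, hence by $G$. So it is trivial or equal to $V$. If it were $V$, then $\rho(\cW)=G$, contrary to the minimality of $\cU$. So it is trivial, and
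\[
[E:K]=(\cU\cap\cP:\cW\cap\cP)\ge|V|=p^n .\qedhere
\]
\end{proof}

\end{document}
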